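\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremintro}{Theorem}
\newtheorem*{corollaryintro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}[1][N]{\mathfrak{gl}_{#1}}
\newcommand{\spl}[1][N]{\mathfrak{sl}_{#1}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Gsh}{\mathfrak{G}^{\mathrm{sh}}}
\newcommand{\Par}{\mathtt{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ev}{\mathsf{ev}}
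\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fl}[1]{\lfloor #1/N\rfloor}

\begin{document}
\title{Generic $\gl$-foams, $\spl$-foams and web algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N$ we construct an evaluation of $\spl$-foams, that is, of foams
without facets of thickness $N$. It depends on an $N$th root of unity $q$
which rescales dots at seams. We show that an evaluation of this kind exists
exactly when $q^{N(N-1)/2}=(-1)^{N-1}$. We then give explicit equivalences
between the resulting foam categories, the $\gl$-foam categories of Robert and
Wagner, and all twists of the latter by invertible local parameters. The
associated web algebras and tangle invariants are therefore isomorphic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\geq 2$ and let $\kk$ be a commutative algebra over
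$\Lambda=\Z[x_1,\dots,x_N]^{S_N}=\Z[E_1,\dots,E_N]$. We study two families of
$\kk$-linear foam $2$-categories.
\begin{enumerate}[label=(\roman*)]
\item The \emph{$\gl$ family} $\F[\Par]$. The parameter $\Par$ consists of a
unit of the Frobenius algebra of the circle and a unit for every type of facet,
seam and vertex. Trivial parameters give the theory $\F$ of Robert and Wagner
\cite{RW}. Another choice gives its deformation by Khovanov and Kitchloo
\cite{KK}.
\item The \emph{$\spl$ family} $\G[q]$. Here there are no facets of thickness
$N$, and reversing a facet exchanges the thicknesses $a$ and $N-a$. A dot
crossing a seam is rescaled by a power of $q\in\kk$.
\end{enumerate}
We call $q$ \emph{admissible} if, in $\kk$,
\begin{equation}\label{eq:adm}
q^N=1,\qquad q^{\binom N2}=(-1)^{N-1},\qquad q^jE_j=E_j\quad(1\leq j\leq N).
\end{equation}
The basic examples, in which the unlisted $E_j$ are sent to zero, are:
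\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$N$ odd & $q=1$ & $\kk=\Z[E_1,\dots,E_N]$,\\
$N\equiv 2\bmod 4$ & $q=-1$ & $\kk=\Z[E_2,E_4,\dots,E_N]$,\\
$N\equiv 0\bmod 4$ & $q=e^{2\pi\sqrt{-1}/N}$ & $\kk=\Z[q][E_N]$.
\end{tabular}
\end{center}

For $N=2$, Ehrig, Stroppel and Tubbenhauer \cite{EST} proved that the members of
their parameter family have isomorphic web algebras. This identifies the
$\spl[2]$ theory of Khovanov and Bar-Natan \cite{BN} with the theories of
\cite{Ca}, \cite{CMW} and \cite{Bl}. Beliakova, Hogancamp, Putyra and Wehrli
\cite{BHPW} compared the $\spl[2]$ and $\gl[2]$ theories for arbitrary $E_1$
and $E_2$. Our main result is such a comparison in every rank.

\begin{theoremintro}
(See Theorems \ref{thm:param}, \ref{thm:erase}, \ref{thm:q} and
\ref{thm:sharp}.) Let $N\geq 2$.
\begin{enumerate}[label=(\alph*)]
\item For every $\Par$ there is an explicit isomorphism $\F[\Par]\cong\F$.
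\item For every admissible $q$ there is an explicit evaluation of
$\spl$-foams, which defines $\G[q]$. Erasing the facets of thickness $N$,
corrected by explicit units, gives a $2$-functor $\F\to\G[q]$ which is an
equivalence for every boundary condition. If one keeps a labeling of the
regions by $\Z/N$, the corresponding statement holds for every $\kk$, with no
root of unity.
\item Let $\kk$ be a field, $E_1=\dots=E_N=0$ and $q^N=1$. An $\spl$-foam theory
with parameter $q$, in the sense of Definition \ref{def:theory}, exists if and
only if $q^{\binom N2}=(-1)^{N-1}$.
\end{enumerate}
\end{theoremintro}

\begin{corollaryintro}
(See Corollary \ref{cor:alg} and Theorem \ref{thm:tangle}.) For fixed $N$ and
$\kk$, the web algebras and the tangle complexes of all these theories are
isomorphic.
\end{corollaryintro}

The extension to $\gl$ and $\spl$ web algebras was proposed in \cite{EST}. For
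$N\geq4$ the $\spl$ side has to be constructed first. Such foams are discussed
briefly in \cite{RW} and \cite[Section 1.2]{KK}, and Grlj, Khovanov, Wu and
Zhang \cite[Section 2]{GKWZ} recently noted that it is unclear how to pass from
the Robert--Wagner formula to $\spl$. The cases previously available are, to our
knowledge, $N=2$, $N=3$ \cite{Kh1}, and an unoriented theory for $N=4$ in
characteristic two \cite{KPRS}. Part (c) explains the difficulty. Outside
characteristic two, the obvious rule $q=1$ is impossible for all even $N$, and
both $q=1$ and $q=-1$ are impossible when $4$ divides $N$. The sign
$\varepsilon$ of \cite{EST} corresponds to $-q$.

Khovanov and Kitchloo asked whether their deformation is a twisting in the
sense of \cite{Kh2}, and proved Reidemeister invariance for $N=2$. Part (a)
answers their question affirmatively and gives the invariance for all $N$.

Several ingredients come from elsewhere. Twisting a field theory by Euler
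characteristics is a standard device. Shadings were used for $N=2$ in
\cite{BHPW}. Regions labeled by $\Z/N$, together with a deformed identification
of the variables, occur in Elias's quantum Satake equivalence \cite{El}. A sign
caused by rotating $\spl$-webs is already visible in the tag relations of
\cite{CKM}. The main new step is a formula, modulo four, for the Robert--Wagner
sign as a sum over facets (Lemma \ref{lem:sign}). We do not claim that our
functors are monoidal, and we do not discuss maps induced by link cobordisms.

\subsection{Conventions}
All spaces are piecewise linear. We write $\iota=\sqrt{-1}\in\mathbb C$ and
$\mathbf 1=(1,\dots,1)\in\Z^N$. The Euler characteristic with compact support,
$\chi_c$, is additive and multiplicative, and $\chi_c((0,1])=0$. For a compact
$3$-manifold $M$ we have
$\chi(\partial M)=2\chi(M)=-2\chi_c(\operatorname{int}M)$. Statements about
gradings assume that $\kk$ is graded, with $\deg x_i=2$ and all parameters of
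degree zero. The longer proofs are collected in Section \ref{sec:proofs}.

\section{Foams and web algebras with parameters}

\subsection{Webs and foams}
A \emph{foam complex} is a compact subpolyhedron of the oriented sphere $S^3$
which is locally a plane, a tripod times a line, or the cone on the edges of a
tetrahedron, all standardly embedded. It divides $S^3$ into connected
\emph{strata}: regions, facets, seams and vertices.

\begin{definition}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A \emph{$\gl$-foam} is a foam complex with a \emph{height}
$h(R)\in\Z$ for each region $R$, such that the heights on the two sides of a
facet differ by some $a\in\{1,\dots,N\}$, its \emph{thickness}. Facets are
co-oriented towards the larger height.
\item A \emph{shaded $\spl$-foam} is a foam complex with heights in $\Z/N$
which differ on the two sides of each facet. A facet together with a
co-orientation has a thickness $a\in\{1,\dots,N-1\}$, the increase of the
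height. The opposite co-orientation has thickness $N-a$.
\item An \emph{$\spl$-foam} is a shaded one, considered up to adding a constant
to all heights.
\end{enumerate}
A co-oriented facet of thickness $a$ may carry \emph{dots}, which are
homogeneous symmetric polynomials in an alphabet $\X$ of $a$ variables. In (ii)
and (iii), dots of both co-orientations are allowed. Foams in a ball, and
\emph{webs} in a disc or a $2$-sphere, are defined in the same way.
\end{definition}

Since $S^3$ is simply connected, the thicknesses determine the heights up to a
constant. So (i) describes the embedded foams of \cite{RW}. Likewise (iii)
describes foams in which the three thicknesses around a seam, co-oriented
cyclically, add up to $N$ or $2N$.

A shaded foam $G$ has a \emph{lift} $LG$, the $\gl$-foam obtained by representing
heights by $0,\dots,N-1$. In the other direction, a $\gl$-foam $F$ gives a shaded
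foam $\overline F$: \emph{erase} the facets of thickness $N$ and reduce heights
modulo $N$. Seams on an erased facet become regular points, and vertices on it
become seam points. A dot on an erased facet becomes the corresponding element
of $\Lambda$.

\subsection{The Robert--Wagner evaluation}
A \emph{coloring} of a $\gl$-foam is a map $\lambda$ from regions to $\Z^N$, with
coordinate sum $h$, which increases across each facet $f$ by the indicator
vector of a set $S(f)\subset\{1,\dots,N\}$. We identify colorings which differ by
a constant. Colorings of webs are defined likewise. A dot on $f$ is evaluated at
the variables $x_i$ with $i\in S(f)$. A dot on $LG$ whose co-orientation points
downwards is evaluated at the complementary variables; this is a
$\Lambda$-linear combination of ordinary dots.

Let $F$ be closed and colored. Let $F_i$ and $F_{ij}$ be the closed surfaces
across which $\lambda_i$ and $\lambda_i-\lambda_j$ jump. For $i<j$, the points
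near which $(\lambda_i,\lambda_j)$ takes three values form circles. Along each
circle these values are
\begin{equation}\label{eq:circles}
(m,n),\,(m{+}1,n),\,(m{+}1,n{+}1)\qquad\text{or}\qquad
(m,n),\,(m,n{+}1),\,(m{+}1,n{+}1).
\end{equation}
The two kinds are mirror images. We relate orientations to co-orientations so
that the first kind are the positive circles of \cite{RW}, and denote their
number by $\theta_{ij}$. Put
\[
s=\sum_{i<j}\bigl(\theta_{ij}+\tfrac12\chi(F_j)\bigr),\qquad
\br{F,\lambda}=\frac{(-1)^{s}\prod(\text{dots})}
{\prod_{i<j}(x_i-x_j)^{\chi(F_{ij})/2}},\qquad
\br F=\sum_\lambda\br{F,\lambda}.
\]
This is the normalization of \cite[Section 2]{KK}. It differs from that of
\cite{RW} by the sign $(-1)^{\sum_i\chi(F_i)/2}$, which does not depend on
$\lambda$. We use the following results of \cite[Sections 2 and 3]{RW}.
\begin{enumerate}[label=(RW\arabic*)]
\item We have $\br F\in\Lambda$ and
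$\sigma\br{F,\lambda}=\br{F,\sigma\lambda}$ for $\sigma\in S_N$. The evaluation
is multiplicative under disjoint union.
\item Let $\Gamma$ be a web with $n$ colorings on a sphere dividing $S^3$ into
two balls. There are $\Lambda$-linear combinations $F_1,\dots,F_n$ of foams in
the first ball and $F'_1,\dots,F'_n$ in the second, all bounding $\Gamma$, such
that
\[
\br{F_r\cup F'_s}=\delta_{rs},\qquad
\br{F\cup F'}=\sum_r\br{F\cup F'_r}\br{F_r\cup F'}
\]
for all foams $F,F'$ bounding $\Gamma$.
\item The foam with one vertex, between the two ways of merging three edges, is
invertible modulo the relations defined by $\br{-}$.
\end{enumerate}
Here (RW2) expresses the categorified MOY calculus: $\Gamma$ is isomorphic to a
sum of shifted empty webs, counted by its MOY polynomial. The change of
normalization is the case $u=-1$ of Theorem \ref{thm:param} below, whose proof
uses only (RW1). It therefore does not affect (RW2) and (RW3).

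\subsection{Foam $2$-categories and web algebras}
Any $\kk$-valued evaluation of closed foams gives categories by the universal
construction \cite{BHMV}. Fix a \emph{boundary condition} $b$ on the boundary of
a disc $D$, meaning marked points and heights of the arcs between them. Objects
are webs in $D$ with boundary $b$. Morphisms are $\kk$-linear combinations of
foams in $D\times[0,1]$ which are vertical along the side, modulo those
combinations which evaluate to zero for every completion to closed foams in
$S^3$. Besides stacking, there is \emph{planar composition}, by gluing discs.
Taking $D$ to be a square, with height $0$ along its left side, gives a
$2$-category; see \cite{GMW} for an algebraic treatment. Functors compatible with
planar composition are called \emph{planar}. They give $2$-functors.

We write $\F(b)$ for the category defined by $\br{-}$. For a finite family $U$ of
webs with boundary $b$, the \emph{web algebra} is
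$\bigoplus_{v,v'\in U}\Hom(v,v')$. A web $z$ which can be attached to the webs of
$U$ gives a \emph{web bimodule} $\bigoplus_{v\in U,v'\in U'}\Hom(v',zv)$. The same
terms are used for the other evaluations below.

For a stratum $X$ of a foam in $D\times[0,1]$ put
\[
\chi^\circ(X)=\chi_c\bigl(X\cap(D\times(0,1])\bigr).
\]
For a closed foam put $\chi^\circ(X)=\chi_c(X)$. In both cases
$\sum_X\chi^\circ(X)=0$. The heights near $X$ cut $\Z/N$ into arcs, of lengths
$a_1,a_2,\dots$, and we put $d(X)=\sum_{r<s}a_ra_s$. The usual degree of a foam is
the degree of its dots minus $\sum_Xd(X)\chi^\circ(X)$. Erasing preserves it.

\begin{lemma}\label{lem:glue}
Suppose that each stratum $X$ carries a \emph{weight} $w(X)$, an invertible
scalar or combination of dots. Assume that weights are compatible with
restricting foams to balls, possibly up to a factor common to all strata. Put
$w(F)=\prod_Xw(X)^{\chi^\circ(X)}$.
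\begin{enumerate}[label=(\alph*)]
\item The unit $w(F)$ is $1$ on identities, and is multiplicative under stacking
and planar composition. If $F'$ completes $F$ to a closed foam, then
$w(F\cup F')=w(F)w'(F')$, where the unit $w'(F')$ depends only on $F'$.
\item If two evaluations satisfy $e(F)=e_0(w(F)F)$ on closed foams, then
$F\mapsto w(F)F$ is a planar isomorphism from the categories of $e$ to those of
$e_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A common factor cancels because $\sum\chi^\circ(X)=0$. Identities and vertical
sides are products with $(0,1]$ and contribute nothing. Now (a) follows from the
additivity of $\chi_c$, where $w'$ is the contribution of
$S^3\setminus(D\times(0,1])$. By (a),
$e(F\cup F')=e_0(w(F)F\cup w'(F')F')$. Multiplication by $w$ and by $w'$ is
invertible, so the radicals of the two pairings correspond. This gives (b).
\end{proof}

\subsection{Parameters for $\gl$}
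A facet, seam or vertex has a \emph{type} $\tau$: the list $(a_1,\dots,a_r)$ of
gaps between consecutive heights near it, and, for a vertex, its chirality. Let
\[
A_\tau=\kk\otimes_\Lambda
\Z[x_1,\dots,x_N]^{S_{a_1}\times\dots\times S_{a_r}\times S_{N-a_1-\dots-a_r}}.
\]
In particular $A_{(1)}=\kk[X]/\bigl(\prod_i(X-x_i)\bigr)$. A \emph{parameter} $\Par$
is a unit $u\in A_{(1)}^\times$ together with a unit $w_\tau\in A_\tau^\times$ for
every type $\tau$.

The dots on a foam $F$ generate a $\Lambda$-algebra of functions on its
colorings. Let $\mathcal D(F)$ be the extension of scalars of this algebra to
$\kk$. Its elements can be used as decorations, since the evaluation of any
completion of $F$ sees only these functions. A stratum $X$ of type $\tau$ defines
a homomorphism $A_\tau\to\mathcal D(F)$. Let $w(X)$ be the image of $w_\tau$, and
let $w(X)=1$ for regions.

For a facet $f$, the norm $\prod_{i\in S(f)}u(x_i)$ is a unit of $\mathcal D(F)$.
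Define $u(R)\in\mathcal D(F)^\times$ for regions $R$ by requiring that it is
multiplied by this norm when $f$ is crossed upwards. This rule is consistent
around seams. By simple connectivity it defines the $u(R)$ up to a common
factor. For any stratum $X$, let $u(X)$ be the value at the highest adjacent
region. Put
\begin{equation}\label{eq:T}
T(F)=\prod_X\bigl(u(X)w(X)\bigr)^{\chi^\circ(X)},\qquad
\br F_\Par=\br{T(F)F}\quad\text{for closed }F.
\end{equation}
Let $\F[\Par](b)$ be the category defined by $\br{-}_\Par$.

\begin{lemma}\label{lem:T}
On a coloring of a closed foam $F$, the value of $T(F)$ is
$\prod_iu(x_i)^{\chi(F_i)/2}\prod_Xw(X)^{\chi_c(X)}$.
\end{lemma}

\begin{proof}
We may take $u(R)=\prod_iu(x_i)^{\lambda_i(R)}$. At the highest region adjacent to
$X$, each $\lambda_i$ is maximal. So the exponent of $u(x_i)$ is
$\sum_{m\in\Z}\chi(M_m)$, where $M_m$ is the closure of $\{\lambda_i\geq m\}$. The
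sum is finite because $\chi(S^3)=0$. Finally, $F_i$ is the disjoint union of the
surfaces $\partial M_m$.
\end{proof}

\begin{example}\label{ex:KK}
Let $p(x,y)$ be a power series with constant term $1$ over a ring $K$, and let
$\kk=K[[x_1,\dots,x_N]]^{S_N}$. The evaluation of \cite[Section 2]{KK} multiplies
$\br{F,\lambda}$ by $\prod_i\prod_{j\neq i}p(x_i,x_j)^{\chi(F_i)/2}$. The series
$\prod_{j\neq1}p(x_1,x_j)$ is invertible and symmetric in $x_2,\dots,x_N$, so it is
a unit $u$ of $A_{(1)}$. By Lemma \ref{lem:T}, the Khovanov--Kitchloo evaluation is
$\br{-}_\Par$ for this $u$ and all $w_\tau=1$. On thin surfaces this twists the
trace of $A_{(1)}$ by $u$.

For $N=2$, constant values of $u$ and $w_\tau$ rescale the two spheres and the
theta foam, as the parameters $\tau_{\mathrm o},\tau_{\mathrm p},\omega$ do in
\cite{EST}.
\end{example}

\subsection{Evaluations for $\spl$}
For a shaded boundary condition $b$, let $\Gsh(b)$ be the category defined by the
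evaluation $G\mapsto\br{LG}$. This evaluation depends on the shading. We now
correct it.

The four regions at a vertex have distinct heights. So they are cyclically
ordered, by the order of $\Z$ or the cyclic order of $\Z/N$. A facet is
\emph{diagonal} at the vertex if it separates two regions which are not
neighbors in this cyclic order. For a facet $f$ of a closed foam put
\[
y(f)=\chi(f)-\tfrac12\,\#\{\text{vertices at which $f$ is diagonal}\}.
\]
This is the Euler measure familiar from branched surfaces. It does not depend on
the shading, and it is an integer by Lemma \ref{lem:y}.

For $0\leq p<p'<N$ and $a=p'-p$ put
\[
\eta(p,p')=a(N-a)(p+p')-N\tbinom a2 .
\]
For odd $N$ put $\varphi(a)=a(N-a)/2$. For even $N$ let $\varphi(a)$ be the residue
in $\{0,1,2,3\}$ of $a^2(N-a)-(N-2)\binom a2$ modulo $4$. For $a\equiv0,1,2,3$ this
residue is $0,1,0,3$ if $N\equiv2$, and $0,3,2,3$ if $N\equiv0\bmod4$. In all
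cases $\varphi(a)=\varphi(N-a)$.

Let $\xi=e^{-\pi\iota/2N}$, so that $\xi^{-N}=\iota$, and let
$H\subset\mathbb C^\times$ be generated by $\xi^4$ and $-1$. For odd $N$, the group
$H=\langle\xi^4\rangle\times\{\pm1\}$ consists of the even powers of $\xi$. For
even $N$ we have $H=\langle\xi^4\rangle$ and $-1=(\xi^4)^{N/2}$. If $q$ is
admissible and $N$ is even, then $q^{N/2}=-1$. So for every admissible $q$ there
is a homomorphism
\[
\rho\colon H\to\kk^\times,\qquad\rho(\xi^4)=q,\quad\rho(-1)=-1 .
\]

\begin{definition}\label{def:ev}
Let $q$ be admissible and let $G$ be a closed $\spl$-foam. Choose a shading, and
let $p_f<p'_f$ be the heights next to the facet $f$ in $LG$. Obtain $G^q$ from $G$
by replacing each dot $P(\X)$ by $P(q^{-p}\X)$, where $p$ is the height on the
negative side of the co-orientation of that dot. Put
\[
\ev_q(G)=\rho\Bigl(\xi^{\sum_f\left(\eta(p_f,p'_f)-\varphi(p'_f-p_f)\right)y(f)}\Bigr)
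\,\br{LG^q}.
\]
\end{definition}

Theorem \ref{thm:q} shows that this is well defined. We write $\G[q](b)$ for the
resulting category. The evaluation satisfies the following \emph{dot migration
relations}, as one sees on each coloring. Suppose that the facets at a seam lead
from height $p$ to $p+a$, from $p+a$ to $p+a+a'$, and from $p$ to $p+a+a'$, where
$a+a'<N$. Call their alphabets $\X,\X',\X''$. Let $\X^{\mathrm{op}}$ be the alphabet
of the first facet with the opposite co-orientation. Then the elementary
symmetric polynomials satisfy
\begin{equation}\label{eq:migration}
e_j(\X'')=e_j(\X\sqcup q^a\X'),\qquad e_j(\X\sqcup q^a\X^{\mathrm{op}})=E_j .
\end{equation}

\begin{example}
Let $N=4$ and $q^2=-1$. Take the theta foam with heights $p,p+1,p+2$, with three
dots $X$ on the facet from $p$ to $p+1$ and two on the facet from $p+1$ to $p+2$.
The four shadings give:
\begin{center}
\renewcommand{\arraystretch}{1.2}
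\begin{tabular}{l|cccc}
$p$ & $0$ & $1$ & $2$ & $3$\\\hline
$\rho(\xi^{\cdots})$ & $q^2$ & $q^7$ & $q^2$ & $q$\\
factor from the dots & $q^{-2}$ & $q^{-7}$ & $q^{-12}$ & $q^{-17}$\\
$\br{LG}$ & $1$ & $1$ & $-1$ & $1$
\end{tabular}
\end{center}
The product of each column is $1$.
\end{example}

\section{Isomorphisms, equivalences and an obstruction}

\subsection{Changing parameters}

\begin{theorem}\label{thm:param}
For every parameter $\Par$, the assignment $\Phi(F)=T(F)F$ defines planar
isomorphisms of graded $\kk$-linear categories $\Phi\colon\F[\Par](b)\to\F(b)$,
which are the identity on webs.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:glue} to the weights $u(X)w(X)$ in \eqref{eq:T}.
\end{proof}

\subsection{From $\gl$ to $\spl$}
Let $t<t'\leq t+N$ be integers and $a=t'-t$. Let $a^\circ$ be the distance between
the residues of $t$ and $t'$ in $\{0,\dots,N-1\}$. Put
\begin{equation}\label{eq:kappa}
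n(t,t')=\fl t+\fl{t'},\qquad
\kappa(t,t')=a(N-a)\,n(t,t')-\tbinom a2+\tbinom{a^\circ}2 .
\end{equation}
If $n$ is even then $a^\circ=a$. If $n$ is odd then $a^\circ=N-a$, and
$\binom{N-a}2-\binom a2=\binom N2-a(N-1)$. In both cases
$\kappa\equiv\binom N2n\bmod2$. For a stratum $X$ whose lowest and highest adjacent
heights are $t$ and $t'$, we can therefore define
\[
\epsilon(X)=
\begin{cases}
(-1)^{\frac12\left(\kappa(t,t')-\binom N2n(t,t')\right)}&\text{if }t<t',\\[2pt]
(-1)^{\binom N2\fl t}&\text{if }t=t',
\end{cases}
\qquad\quad
\epsilon(F)=\prod_X\epsilon(X)^{\chi^\circ(X)} .
\]

\begin{theorem}\label{thm:erase}
For every $\kk$, the assignments $v\mapsto\overline v$ and
$F\mapsto\epsilon(F)\overline F$ define planar equivalences of graded $\kk$-linear
categories $\Psi\colon\F(b)\to\Gsh(\overline b)$.
\end{theorem}

\begin{theorem}\label{thm:q}
Let $q$ be admissible. Then $\ev_q$ is well defined, independent of the shading,
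invariant under isotopies of $S^3$ and multiplicative under disjoint union. For
the explicit weight $\omega$ in \eqref{eq:omega}, the assignment
$G\mapsto\omega(G)G^q$ defines planar isomorphisms of graded $\kk$-linear
categories $\G[q](b)\to\Gsh(b)$, for all shaded $b$.
\end{theorem}

The proofs are in Sections \ref{sec:erase} and \ref{sec:q}.

\begin{corollary}\label{cor:alg}
Let $U$ be a finite family of $\gl$-webs with a common boundary. The web algebras
of $U$ in $\F[\Par]$ and $\F$, and of $(\overline v)_{v\in U}$ in $\Gsh$ and $\G[q]$,
are isomorphic as graded $\kk$-algebras, for all $\Par$ and all admissible $q$.
Their web bimodules correspond. In each theory the state space of a closed web is
free, and its graded rank is the MOY polynomial.
\end{corollary}

\begin{proof}
The functors above are planar and bijective on morphism spaces. The last claim
holds in $\F$ by (RW2).
\end{proof}

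Every $\spl$ web algebra is covered, because $v=\overline{Lv}$.

\begin{example}
For $N=2$ the foam $LG$ is a thin surface. A connected one of genus $g$ with $d$
dots evaluates to $x_1^d(x_1-x_2)^{g-1}+x_2^d(x_2-x_1)^{g-1}$. So $\Gsh$ is the dotted
Bar-Natan category of $\kk[X]/(X^2-E_1X+E_2)$, and Theorem \ref{thm:erase} is an
equivalence of the kind proved in \cite{BHPW}. For $E_1=0$ and $q=-1$, relation
\eqref{eq:migration} says that dots need no co-orientation. This is the $\spl[2]$
theory of \cite{EST}.
\end{example}

\subsection{The condition on $q$ is necessary}
In this subsection $\kk$ is a field, all $E_j$ are zero, and $q^N=1$. Write
$S^3=(D\times S^1)\cup(\partial D\times D')$, where $D'$ is a second disc. The
\emph{closure} $\cl(\alpha)$ of a foam $\alpha$ from a web to itself is obtained by
gluing its two ends and capping the boundary circles by discs
$\{\ast\}\times D'$.

A triangulation $\Delta$ of the regular $N$-gon has a dual tree $v_\Delta$; for $N=2$
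this is a single edge. It is an $\spl$-web whose regions have heights
$0,\dots,N-1$ in cyclic order. Let $X_j$ be the dot on the leaf from height $j$ to
height $j+1$, for $j\in\Z/N$. An evaluation $e$ gives linear forms
\[
\ell_\Delta\colon\kk[X_0,\dots,X_{N-1}]\to\kk,\qquad
\ell_\Delta(P)=e\bigl(\cl(P\cdot\mathrm{id}_{v_\Delta})\bigr).
\]
In the $\gl$ theory such a form is integration over the complete flag variety.

\begin{definition}\label{def:theory}
An \emph{$\spl$-foam theory with parameter $q$} is a $\kk$-valued evaluation of
closed $\spl$-foams, linear in the dots, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item It is invariant under isotopies of $S^3$.
\item Dots on a co-oriented facet multiply, and \eqref{eq:migration} holds.
\item For positive $a_1,\dots,a_4$ with sum $N$, the foam with one vertex between
the two trees with legs of thicknesses $a_1,\dots,a_4$ is invertible in the
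associated category.
\item Some $\ell_\Delta$ is non-zero on the homogeneous polynomials of degree
$\binom N2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sharp}
An $\spl$-foam theory with parameter $q$ exists if and only if
$q^{\binom N2}=(-1)^{N-1}$. In that case $\ev_q$ is one.
\end{theorem}

The proof is in Section \ref{sec:sharp}. Remark \ref{rem:R3} discusses the use of
$S^3$ rather than $\mathbb R^3$ in (T1).

\section{Link and tangle invariants}

Let $v_0$ consist of two parallel thin edges. Let $v_1$ be the web in which they
merge into an edge of thickness two and split again. Assign to a crossing,
according to its sign, the two-term complex given by the zip foam $v_0\to v_1$ or
the unzip foam $v_1\to v_0$, with the usual shifts. Assign to an oriented tangle
diagram the planar composite of these complexes. This defines a complex over
$\F[\Par]$ and, after erasing, complexes over $\Gsh$ and $\G[q]$. Over $\F$ it is the
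equivariant Khovanov--Rozansky complex, whose homotopy type is an invariant of
framed tangles \cite{RW,ETW}.

\begin{theorem}\label{thm:tangle}
Under the functors of Theorems \ref{thm:param}, \ref{thm:erase} and \ref{thm:q},
the complexes of a tangle diagram correspond up to isomorphism. So their homotopy
types are invariants of framed tangles, and the link homologies agree.
\end{theorem}

\begin{proof}
The functors are planar, so it is enough to treat one crossing. Every facet and
seam of the zip foam $Z$ meets $v_1$. The unit $T(Z)$ is a product of invertible
decorations on these strata, and we slide them all to $v_1$. Thus
$\Phi(Z)=\alpha\circ Z$ for an automorphism $\alpha$ of $v_1$, and the two-term
complexes are isomorphic. The unzip foam is treated in the same way. The other
two functors multiply the differential by an invertible scalar.
\end{proof}

By Example \ref{ex:KK}, the Khovanov--Kitchloo complex of a link is therefore, for
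every $N$, an extension of scalars of the equivariant Khovanov--Rozansky complex.

\section{Main proofs}\label{sec:proofs}

\subsection{Euler measures}
For a facet $f$ of a $\gl$-foam, let $R_f^-$ and $R_f^+$ be the regions below and
above it.

\begin{lemma}\label{lem:y}
Let $F$ be a closed $\gl$-foam.
\begin{enumerate}[label=(\alph*)]
\item Let $f^+$ be the union of a facet $f$ with the seams and vertices at which $f$
separates the lowest region from the highest. Then $y(f)=\chi_c(f^+)$.
\item Label the regions so that, at each vertex, the regions with a given label
form an interval in the cyclic order. Let $Y$ be the union of the closed facets
separating two given distinct labels. Then $Y$ is a compact surface and
\[
\sum_{f\subset Y}y(f)=\chi(Y)-\tfrac12\delta,
\]
where $\delta$ counts the vertices with four distinct labels at which $Y$ is
diagonal.
\item For every integer-valued function $g$ on the regions,
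\[
\sum_f\bigl(g(R_f^-)+g(R_f^+)\bigr)y(f)=-2\sum_Rg(R)\chi_c(R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A seam is a circle, with $\chi_c=0$, or an open arc, with $\chi_c=-1$. We charge
$-\frac12$ to each end of an arc.

(a) Consider a vertex with heights $h_0<h_1<h_2<h_3$. If $f$ separates $h_0$ from
$h_3$, then $f^+$ contains the vertex and two seam ends, with total charge $0$. If
$f$ is diagonal, then $f^+$ contains one seam end. For the other three facets it
contains nothing.

(b) The local models show that $Y$ is a surface. We compute $\chi(Y)$ as $\chi_c$ of
its interior. Consider a vertex at which the two labels occur $(2,1)$, $(3,1)$ or
$(2,2)$ times. The interior of $Y$ then contains, respectively, one seam end, the
vertex and three seam ends, or the vertex and four seam ends. The charges are
$-\frac12$, $-\frac12$ and $-1$. By the interval condition, the numbers of diagonal
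facets in $Y$ are $1$, $1$ and $2$, so both sides agree. If each label occurs once,
the charge is $0$ and $Y$ contains one facet at this vertex. By the interval
condition, that facet can be diagonal only if all four labels are distinct.

(c) Apply (b) to the indicator function of a region $R$. It gives
$\sum_{f\subset\partial R}y(f)=\chi(\partial R)=-2\chi_c(R)$. Multiply by $g(R)$ and
sum over $R$.
\end{proof}

\subsection{The sign}
Fix a coloring $\lambda$ of a closed $\gl$-foam $F$. For a facet $f$ of thickness
$a$, write $\mu=\lambda(R_f^-)$. Say that $f$ \emph{separates} a pair $i<j$ if $S(f)$
contains exactly one of $i$ and $j$. There are $a(N-a)$ such pairs. For each of
them let $l_{ij}(f)$ be the smaller of the two values of $\lambda_i-\lambda_j$ next
to $f$.

\begin{lemma}\label{lem:sign}
We have $\sum_{i<j}\chi(F_{ij})=\sum_fa(N-a)y(f)$, and
\[
2s\equiv\sum_fy(f)\Biggl(\sum_{\substack{i<j\\ \text{separated by }f}}
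\bigl(l_{ij}(f)+\mu_i+\mu_j\bigr)-\binom a2\Biggr)\pmod 4 .
\]
\end{lemma}

\begin{proof}
Fix $i<j$. From the lowest to the highest region at a vertex, each coordinate of
$\lambda$ increases at most once, and then by one. So the labelings $\lambda_j$,
$\lambda_i-\lambda_j$ and $(\lambda_i,\lambda_j)$ satisfy the hypothesis of Lemma
\ref{lem:y}(b), and take at most three values at a vertex. The first two give
\[
\chi(F_j)=\sum_{j\in S(f)}y(f),\qquad
\chi(F_{ij})=\sum_{f\text{ separates }i,j}y(f).
\]
This proves the first claim.

The surfaces $Y$ for the labeling $(\lambda_i,\lambda_j)$ are orientable, and their
boundary components are the circles \eqref{eq:circles}. So $\chi(Y)$ is congruent
modulo $2$ to the number of such circles on $Y$. Give $Y$ the coefficient $\mu_i$ if
$\lambda_j$ jumps across it, and $0$ otherwise. Around a circle of the first kind
the three coefficients are $0,m+1,m$. Around one of the second kind they are
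$m,0,m$. Hence
\[
\theta_{ij}\equiv\sum_{j\in S(f)}\mu_i\,y(f)\pmod2,\qquad
2\theta_{ij}+\chi(F_j)\equiv\sum_{j\in S(f)}(2\mu_i+1)y(f)\pmod4 .
\]
By Lemma \ref{lem:y}(c) we may add $2(g(R_f^-)+g(R_f^+))$ to the coefficient of each
$y(f)$ without changing the sum modulo $4$. Take $g=\binom{\lambda_i}2+\lambda_j$. With
$(m,n)=(\mu_i,\mu_j)$, the coefficients modulo $4$ are:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
$S(f)\cap\{i,j\}$ & old & added & new\\\hline
$\emptyset$ & $0$ & $0$ & $0$\\
$\{i\}$ & $0$ & $2m$ & $(m-n)+m+n$\\
$\{j\}$ & $2m+1$ & $2$ & $(m-n-1)+m+n$\\
$\{i,j\}$ & $2m+1$ & $2m+2$ & $-1$
\end{tabular}
\end{center}
In the two middle rows the new coefficient is $l_{ij}(f)+\mu_i+\mu_j$. Summing over
$i<j$ gives the second claim.
\end{proof}

For a facet $f$, write $n(f)$ and $\kappa(f)$ for the values of \eqref{eq:kappa} at
its two heights.

\begin{proposition}\label{prop:erase}
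For every closed $\gl$-foam $F$,
\[
\br F=\iota^{\sum_f\kappa(f)y(f)}\br{L\overline F}=\epsilon(F)\br{L\overline F}.
\]
\end{proposition}

\begin{proof}
The rule $\lambda^\circ=\lambda-\fl h\mathbf 1$ is a bijection from the colorings of
$F$ to those of $L\overline F$. Indeed, suppose that $\lambda$ increases by the
indicator vector of $S$ across a facet. If $\fl h$ does not change, then so does
$\lambda^\circ$. If $\fl h$ increases by one, then $\lambda^\circ$ decreases by the
indicator vector of the complement of $S$. In particular $\lambda^\circ$ does not
change across facets of thickness $N$. The inverse is given by the same formula.
The surfaces $F_{ij}$ and the values of the dots agree for $\lambda$ and
$\lambda^\circ$, so only the signs have to be compared.

At a vertex of $F$, the labeling $\lambda^\circ$ can identify only the lowest and the
highest region, and these are cyclic neighbors. So Lemma \ref{lem:y}(b) applies to
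$\lambda^\circ$ on both $F$ and $L\overline F$, with the same $Y$ and the same $\delta$.
Hence, for any two values of $\lambda^\circ$, the sum of $y(f)$ over the facets
between them is the same in both foams.

Now compare the coefficients in Lemma \ref{lem:sign}. Let $f$ be a facet of $F$ of
thickness $a<N$. The corresponding facet of $L\overline F$ has thickness $a^\circ$.
It separates the same pairs and has the same numbers $l_{ij}$. For a separated pair,
\[
2(\mu_i+\mu_j)+1=(\lambda_i+\lambda_j)(R_f^-)+(\lambda_i+\lambda_j)(R_f^+).
\]
The right side is symmetric in the two regions, so $\mu_i+\mu_j$ exceeds its value in
$L\overline F$ by $n(f)$. The two coefficients therefore differ by $\kappa(f)$. A
facet of thickness $N$ has coefficient $-\binom N2=\kappa(f)$ and does not occur in
$L\overline F$. Since $(-1)^s=\iota^{2s}$, the first equality follows.

For the second, write $\kappa=\bigl(\kappa-\binom N2n\bigr)+\binom N2n$. By Lemma
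\ref{lem:y}(a), the first summand gives the product of $\epsilon(X)^{\chi_c(X)}$ over
all facets, seams and vertices. By Lemma \ref{lem:y}(c) with $g=\fl h$, the second
gives the product over all regions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erase}}\label{sec:erase}
By Lemma \ref{lem:glue}(a), $\Psi$ is compatible with both compositions before we
pass to quotients. It also preserves degrees.

\smallskip\noindent\textbf{Morphisms.}
Two webs with boundary $b$ form a web $\Gamma$ on $\partial(D\times[0,1])$, say with
$n$ colorings. For shaded foams $G,G'$ bounding $\overline\Gamma$ inside and outside,
put $M(G,G')=\br{LG\cup LG'}\in\Lambda$. For a $\gl$-foam $F'$ outside, put
$\Psi'F'=\epsilon'(F')\overline{F'}$, with $\epsilon'$ as in Lemma \ref{lem:glue}(a).
Proposition \ref{prop:erase} gives
\begin{equation}\label{eq:pairing}
M(\Psi F,\Psi'F')=\br{F\cup F'}.
\end{equation}
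Take $F_r,F'_r$ from (RW2), and set $G_r=\Psi F_r$ and $G'_r=\Psi'F'_r$. Then
$M(G_r,G'_s)=\delta_{rs}$.

The web $L\overline\Gamma$ also has $n$ colorings, by the bijection
$\lambda\mapsto\lambda^\circ$. So (RW2), applied to $L\overline\Gamma$, shows that $M$ has
rank at most $n$. The minor of $M$ with rows $G_1,\dots,G_n,G$ and columns
$G'_1,\dots,G'_n,G'$ therefore vanishes. This says that
\[
M(G,G')=\sum_rM(G,G'_r)\,M(G_r,G').
\]
This is an identity in $\Lambda$, so it holds in $\kk$. Hence the $G_r$ form a basis
of the morphism space in $\Gsh$, with coordinate functions $M(-,G'_r)$. In the same
way the $F_r$ form a basis in $\F$, with coordinate functions $\br{-\cup F'_r}$. By
\eqref{eq:pairing}, $\Psi$ preserves coordinates. So it is well defined and
bijective on morphism spaces.

\smallskip\noindent\textbf{Objects.}
Let $v$ be a shaded web with boundary $\overline b$. We build a $\gl$-web with
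boundary $b$, starting from $\partial D$. Let $m$ be the least height in $b$. In a
collar, draw an edge of thickness $N$ parallel to each arc of height $m$, with
height $m+N$ on its inner side. An adjacent arc has height in $(m,m+N]$. If this
height is less than $m+N$, end the new edge in a trivalent vertex on the edge
between the two arcs. If it equals $m+N$, join the new edge to that edge, which has
thickness $N$. If $b$ has no marked points, the new edge is a circle. After erasing,
the collar is a product.

Choose a multiple $m_0$ of $N$ larger than all heights in $b$. Repeat the step until
no height on the inner boundary is less than $m_0$. All these heights then lie in
$[m_0,m_0+N-1]$, and we fill the remaining disc with $Lv$, its heights raised by
$m_0$. Erasing the resulting web gives $v$ up to isotopy. So $\Psi$ is essentially
surjective.\qed

\subsection{Proof of Theorem \ref{thm:q}}\label{sec:q}\leavevmode

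\noindent\textbf{The prefactor comes from a weight.}
Put $g(p)=p(N-1)/2$ for odd $N$, and $g(p)=p(p-1)$ for even $N$. Let $a=p'-p$. For odd
$N$ the number $a(N-a)$ is even and $\varphi(a)=a(N-1)/2-\binom a2$, so
\[
\eta(p,p')-\varphi(a)\equiv a(N-1)/2\equiv g(p)+g(p')\pmod2 .
\]
For even $N$ we use $\eta(p,p')=a^2(N-a)+2pa(N-a)-N\binom a2$ and get
\[
\eta(p,p')-\varphi(a)\equiv2pa+2\tbinom a2=g(p')-g(p)\equiv g(p)+g(p')\pmod4 .
\]
For a stratum $X$ of $LG$ with lowest and highest adjacent heights $p$ and $p'$, put
\begin{equation}\label{eq:omega}
\tilde\omega(X)=
\begin{cases}
\xi^{\eta(p,p')-\varphi(p'-p)-g(p)-g(p')}&\text{if }p<p',\\
\xi^{-2g(p)}&\text{if }p=p',
\end{cases}
\qquad\quad\omega(X)=\rho(\tilde\omega(X)).
\end{equation}
The congruences show that $\tilde\omega(X)\in H$. By Lemma \ref{lem:y}(a) and (c), the
power of $\xi$ in Definition \ref{def:ev} equals $\prod_X\tilde\omega(X)^{\chi_c(X)}$.
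So it lies in $H$, and $\ev_q(G)=\omega(G)\br{LG^q}$.

\smallskip\noindent\textbf{Independence of the shading.}
It is enough to compare a shaded foam $G$ with the foam $G_1$ obtained by adding $1$
to all heights. We may assume that $LG$ has a coloring, since otherwise both
evaluations vanish. Let $F$ be $LG_1$ with all heights lowered by $1$. Then
$\br F=\br{LG_1}$ and $\overline F=G$. In $F$ we have $n(f)=-1$ if $f$ is adjacent to a
region of height $N-1$ in $LG$, and $n(f)=0$ otherwise.

Let $a$ and $a_1$ be the thicknesses of $f$ in $LG$ and $LG_1$, and let $\eta$ and
$\eta_1$ be the corresponding values of $\eta$. Then $a_1\in\{a,N-a\}$, so neither
$a(N-a)$ nor $\varphi(a)$ changes. The sum of the two heights next to $f$ increases by
$2+Nn(f)$. Hence
\[
\eta_1-\eta=a(N-a)\bigl(2+Nn(f)\bigr)-N\Bigl(\tbinom{a_1}2-\tbinom a2\Bigr)
=2a(N-a)+N\kappa(f).
\]
Put $c=\frac12\sum_fa(N-a)y(f)$. By Lemma \ref{lem:sign} this is the integer
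$\frac12\sum_{i<j}\chi(F_{ij})$. Since $\iota=\xi^{-N}$, we obtain the following
equation in $H$:
\[
\xi^{\sum_f(\eta_1-\varphi)y(f)}\cdot\iota^{\sum_f\kappa(f)y(f)}
=\xi^{4c}\cdot\xi^{\sum_f(\eta-\varphi)y(f)} .
\]
Applying $\rho$ and Proposition \ref{prop:erase} gives
$\omega(G_1)\br{LG_1}=q^{c}\,\omega(G)\br{LG}$.

Let $d$ be the total polynomial degree of the dots. The scalar by which the dots are
rescaled is $q^{-d}$ times as large for $G_1$ as for $G$. So
$\ev_q(G_1)=q^{c-d}\,\ev_q(G)$. But $\br{LG}\in\Lambda$ is homogeneous of polynomial
degree $d-c$. By the last condition in \eqref{eq:adm}, its image in $\kk$ is
unchanged by multiplication by $q^{d-c}$. Thus $\ev_q(G_1)=\ev_q(G)$.

\smallskip\noindent\textbf{The remaining claims.}
The formula is invariant under isotopies of $S^3$. It is multiplicative by (RW1),
because the exponent of $\xi$ is a sum over facets. The rescaling $G\mapsto G^q$ is
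invertible and compatible with all gluings. So Lemma \ref{lem:glue}, applied to
$\omega$, gives the isomorphism $\G[q](b)\cong\Gsh(b)$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}\leavevmode

\noindent\textbf{Necessity.}
Let $e$ be a theory with parameter $q$, and put $z_j=q^jX_j$. Consider an edge of
$v_\Delta$, co-oriented from height $p$ to height $p'$, where $0\leq p<p'<N$. By
induction on $p'-p$, the first relation in \eqref{eq:migration} shows that its dots
are the symmetric polynomials in $q^{-p}z_p,\dots,q^{-p}z_{p'-1}$. Apply this to
$(p,p')=(0,N-1)$ and use the second relation. It follows that
$e_j(z_0,\dots,z_{N-1})$ acts by zero for $j>0$. So $\ell_\Delta$ factors through the
coinvariant algebra
\[
C=\kk[z_0,\dots,z_{N-1}]/(e_1,\dots,e_N).
\]
The part of $C$ in polynomial degree $\binom N2$ is one-dimensional, and $S_N$ acts on
it by the sign character.

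Suppose that $\Delta$ and $\Delta'$ differ by a flip. By (T3) there is an isomorphism
$\alpha\colon v_\Delta\to v_{\Delta'}$. It commutes with the $X_j$, since these dots can
be placed next to the vertical side. Closure is a completion, so $e\circ\cl$ is
defined on morphisms. Rotating $S^1$ shows that
$e(\cl(\beta\gamma))=e(\cl(\gamma\beta))$. Hence
\[
\ell_\Delta(P)=e\bigl(\cl(\alpha^{-1}\alpha P)\bigr)
=e\bigl(\cl(\alpha P\alpha^{-1})\bigr)=\ell_{\Delta'}(P).
\]
All triangulations are connected by flips, so $\ell=\ell_\Delta$ does not depend on
$\Delta$.

Rotating $D$ by $2\pi/N$ extends to a rotation of $S^3$. It takes $\Delta$ to another
triangulation and $X_j$ to $X_{j+1}$. Since foams are unshaded, (T1) shows that
$\ell$ is invariant under $X_j\mapsto X_{j+1}$, that is, under
$z_j\mapsto q^{-1}z_{j+1}$. This substitution acts on the top degree of $C$ by
$(-1)^{N-1}q^{-\binom N2}$. By (T4) this scalar is $1$.

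\smallskip\noindent\textbf{Existence.}
If $q^{\binom N2}=(-1)^{N-1}$, then $q$ is admissible. We have seen that $\ev_q$
satisfies (T1) and (T2). Property (T3) follows from (RW3) and Theorems
\ref{thm:erase} and \ref{thm:q}. The colorings of $L\,\cl(\mathrm{id}_{v_\Delta})$
are the bijections between the $N$ leaves and the $N$ colors, and all its surfaces
$F_{ij}$ are spheres. By (RW1), its evaluation with the dots $P$ is
\[
\pm\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,\sigma(P)\Big/\prod_{i<j}(x_i-x_j).
\]
This is $\pm1$ for $P=X_0^{N-1}X_1^{N-2}\cdots X_{N-2}$. So $\ell_\Delta(P)$ is a unit,
which gives (T4).\qed

\begin{remark}\label{rem:R3}
If $N\neq0$ in $\kk$, the obstruction cannot be avoided by asking only for isotopy
invariance in $\mathbb R^3$, as long as the usual local relations hold. Assume that
the evaluation is multiplicative, also for nested foams. Assume that cutting a thin
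neck along a disc on its $\pm$ side gives $c_\pm\sum_{r+s=N-1}X^r\otimes X^s$. Assume
finally that a thin sphere enclosing its $\pm$ side, with the dot $X^r$, evaluates
to $\delta_{r,N-1}/c_\pm$.

An unknotted thin torus enclosing its $+$ side can be compressed on either side.
This gives $N=Nc_-/c_+$, so $c_+=c_-$. Now suppose that $\infty$ lies next to a thin
facet. Cutting along a small disc which passes behind $\infty$ splits off a sphere,
and shows that moving $\infty$ across the facet multiplies the evaluation by
$(c_+/c_-)^{\pm1}=1$. In the proof of necessity, place $\infty$ on
$\partial D\times\{0\}$. Then only the final rotation moves $\infty$, and it moves it
across one thin facet. So the proof applies unchanged.
\end{remark}

\end{document}
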